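\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\def\C{\mathbb{C}}
\def\Cb{\overline{\mathbb{C}}}
\def\Uc{\mathcal{U}}
\def\Vc{\mathcal{V}}
\def\Dc{\mathcal{D}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\d{\partial}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{mod}

\title{Stretching rays and topological models in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a hyperbolic rational map with connected Julia set, and push its free critical points towards the Julia set by stretching. Under three combinatorial conditions, we prove that this deformation converges, and that the Julia set of the limit is the locally connected continuum obtained by collapsing the ray leaves. The degree, the periods and the number of free critical points are arbitrary. One of the conditions excludes a rotation-like recurrence. It is automatic in the hyperbolic component of $1/z^d$, and it cannot be omitted in that of $z^3$.
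\end{abstract}

\maketitle

\section{Introduction}

\subsection{The exterior component}
The maps $z\mapsto a/(z^2+2z)$ have the super-attracting cycle $\{0,\infty\}$ and one further critical point, $-1$. The parameters for which $-1$ lies in the immediate basin of the cycle form the {\em exterior component}, whose center is $1/z^2$. Timorin \cite{T1} proved that the parameter rays of this component land. He showed that the landing map of a non-periodic ray has a locally connected Julia set, and that it is modeled by a two-sided lamination, which can be read off from any map on the ray.

His proof uses the bubble puzzle of J.~Luo and Aspenberg--Yampolsky \cite{AY}. It relies on there being a single free critical point, and on the fact that two Fatou components touch at a fixed point. We extend the description of non-periodic rays to hyperbolic components of any degree, where neither feature is available.

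\subsection{Stretching rays and ray leaves}
Throughout, $f$ is a hyperbolic rational map of degree $d\ge2$ with connected Julia set $J$, all of whose attracting cycles are super-attracting. Iterated preimages of these cycles are called {\em centers}. A critical point is {\em free} if it is not a center, and iterated preimages of free critical points are called {\em saddles}. We assume that a free critical point exists, that $0$ and $1$ are centers, and that $\infty$ is a periodic center.

The B\"ottcher coordinates give a Green function $G$ on the Fatou set, with values in $(0,\infty]$, such that $G\circ f=\kappa G$. Here $\kappa>1$ is constant on the basin of each cycle. The poles of $G$ are the centers, and its critical points are the saddles. A {\em ray} is a gradient line of $G$ descending from a center. It either lands in $J$ or crashes into a saddle. The {\em ray leaf} of a saddle is the union of all gradient lines descending from it, continued in all possible ways through further saddles, together with their landing points.

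For $t>0$, let $h_t$ be the quasi-conformal homeomorphism with Beltrami coefficient $\frac{t-1}{t+1}\,\overline\d G/\d G$ that fixes $0,1,\infty$. Then $f_t=h_t\circ f\circ h_t^{-1}$ is a rational map with Green function $tG\circ h_t^{-1}$. The curve $f_t$, $t\to0$, is the {\em stretching ray} through $f$, cf.\ \cite{BH}. We impose two conditions:
\begin{itemize}
\item[(H1)] no periodic ray crashes into a saddle;
\item[(H2)] no finite union of ray leaves contains a Jordan curve.
\end{itemize}
Write $x\sim y$ if the points $x,y\in J$ are equal or are joined by a finite chain of ray leaves. In Section \ref{s_model}, we embed $J_F=J/{\sim}$ into a sphere $S$, and extend the induced dynamics to a branched covering $F:S\to S$, called the {\em model}. If $J$ is a Jordan curve, then the ray leaves form a two-sided lamination, as in \cite{T1}.

A point $c\in J_F$ is {\em nearly periodic} if, for every $\eps>0$, there is $p\ge1$ such that
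$$
\dist(F^{n+p}(c),F^n(c))\le\eps\quad\text{for all } n\ge0.
$$
This is much stronger than recurrence. Our last condition is:
\begin{itemize}
\item[(H3)] no critical point of $F$ in $J_F$ is nearly periodic.
\end{itemize}

\subsection{Statement of the main theorems}

\begin{bigthm}
\label{main}
Suppose that $f$ satisfies {\rm (H1)--(H3)}. Then, as $t\to0$, the maps $f_t$ converge to a rational map $g$ of degree $d$, and the maps $h_t|_J$ converge uniformly to a surjection $h:J\to J(g)$ such that
$$
h\circ f=g\circ h,\qquad h(x)=h(y)\iff x\sim y.
$$
In particular, $J(g)$ is locally connected. The map $g$ is conjugate to the model $F$ by an orientation-preserving homeomorphism. Up to M\"obius conjugacy, it is the only rational map with this property.
\end{bigthm}

The next theorem explains when (H3) holds. A {\em rotation curve} is a Jordan curve in $J_F$ on which an iterate of $F$ is conjugate to an irrational rotation. An {\em angle} of a free critical point is the B\"ottcher argument of any of its iterates that is close to a periodic center.

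\begin{bigthm}
\label{criteria}
Suppose that $f$ satisfies {\rm (H1)}.
\begin{enumerate}
\item If $J$ is a Jordan curve whose sides are interchanged by $f$, then {\rm (H2)} implies {\rm (H3)}.
\item If $J$ is a Sierpi\'nski carpet, then {\rm (H2)} and {\rm (H3)} hold.
\item If the periodic Fatou components of $f$ are Jordan domains and {\rm (H2)} holds, then {\rm (H3)} is equivalent to the absence of rotation curves.
\item There is a set of irrational angles of Hausdorff dimension zero, independent of $f$, such that {\rm (H2)} implies {\rm (H3)} whenever the angles of the free critical points avoid this set.
\end{enumerate}
\end{bigthm}

Part (1) concerns the hyperbolic component of $1/z^d$, where all $2d-2$ critical points except those in the cycle may be free. There, every ray satisfying (H1) and (H2) lands at a realization of its two-sided lamination. The case $d=2$, in which (H2) is automatic, is Timorin's description of non-periodic rays.

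One would like (H1) and (H2) to suffice in every hyperbolic component. They do not. The following is a short consequence of the Fjord Theorem of Bonifant, Buff and Milnor \cite{BBM}.

\begin{bigthm}
\label{sharp}
In the hyperbolic component of $z^3$, there are uncountably many stretching rays that satisfy {\rm (H1)} and {\rm (H2)} but are unbounded in the moduli space.
\end{bigthm}

We do not determine which rays land when one of the three conditions fails. Note that, if (H2) fails, then collapsing the leaves does not produce a sphere.

\subsection{Earlier work and methods}
Dudko \cite{Du} described the whole family $a/(z^2+2z)$ by laminations. Timorin \cite{T2} gave models on the boundaries of capture components for higher periods. Boundaries of hyperbolic components in other one-parameter families are treated by puzzles in \cite{Ro,QRWY}; for polynomials with several free critical points, see \cite{GWW}. For rational maps of any degree, convergence of deformations to geometrically finite limits was studied by Ha\"\i ssinsky--Tan \cite{HT}, Cui--Tan \cite{CT} and Y.~Luo \cite{Lu}. In Theorem \ref{main}, the limit may have several recurrent critical points, and no puzzle is given in advance.

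We build a puzzle in the model by adapting the nice sets of Rivera-Letelier \cite{RL}. The main step is to show that its moduli do not degenerate along the ray. Otherwise, we obtain a measure on continua, much as in the theory of combinatorial modulus \cite{KeL}. The Covering Lemma of Kahn and Lyubich \cite{KL} shows that these continua miss the collapsed leaves. So they lift to $J$, which is too thin to carry them. At this point, the counting argument of Morse and Hedlund \cite{MH} replaces the enhanced nest of \cite{KSS}. Once the moduli are bounded, we apply the theory of complex box mappings \cite{KvS,CDKS}.

\section{The topological model}
\label{s_model}

{\footnotesize Here we collapse the ray leaves, and compare the resulting branched covering with the maps $f_t$.}

\subsection{Descending paths}
A {\em descending path} starts at a center and follows the gradient of $-G$ all the way down, leaving each saddle along any outgoing line. We parameterize it by $G$. Images and lifts of descending paths are descending paths. Since $f$ expands near $J$, every such path lands in $J$, the paths from one center form a compact family, and only finitely many centers emit paths of diameter larger than a given $\eps>0$.

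A {\em germ at $y\in J$} is the terminal germ of a path landing at $y$. As $f$ is injective near $y$, distinct germs at $y$ have distinct images.

\begin{lemma}
\label{germs}
{\rm (a)} The number of germs at a point of $J$ is uniformly bounded.

{\rm (b)} A Jordan curve made of finitely many arcs of descending paths and their landing points cannot bound a disk contained in the Fatou set. In particular, it meets $J$.
\end{lemma}

\begin{proof}
Suppose that such a curve bounds a disk $D$ in the Fatou set. Uncountably many saddle-free paths enter $D$ and never leave it, so they land in the finite set $\d D\cap J$. Thus (a) implies (b). Since Fatou components are simply connected, we also see, without using (a), that the curve meets $J$.

Let $\Dc$ be the compact space of paths from periodic centers, with the uniform metric. There is $e>0$ such that any two distinct paths in $\Dc$ have iterates more than $e$ apart. Indeed, either their initial directions differ, or they split at a saddle, and then some iterates split at a critical point.

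Let $\alpha,\beta\in\Dc$ have a common landing point. If $f\alpha=f\beta$, then $\alpha$ and $\beta$ have the same germ and the same center, so they coincide by the first paragraph. By compactness, there is therefore a number $k$ such that $\dist(f^i\alpha,f^i\beta)\le e$ for $1\le i\le k$ implies $\dist(\alpha,\beta)\le e$. Hence, if $\alpha\ne\beta$, every sufficiently late block of $k$ consecutive times contains one at which the iterates are more than $e$ apart. So finitely many paths with distinct germs at one point are eventually mapped to a $(k,e)$-separated subset of $\Dc$. Such subsets have bounded cardinality.
\end{proof}

\subsection{Threads and classes}
From now on we assume (H1). Only finitely many rays from periodic centers crash into free critical points, and an orbit of directions passes through each of them at most once. It follows that every descending path has an iterate that starts at a periodic center and contains no saddle. In particular, each path contains finitely many saddles.

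Fix a level $G_0$ above all saddles. Each component $D_a$ of $\{G>G_0\}$ is a disk containing exactly one center $a$, and is foliated by radial segments. A {\em thread} is the part $\{G\le G_0\}$ of a descending path, together with its landing point. Consider the smallest equivalence relation on $\Cb$ for which every thread lies in one class. On $J$, it coincides with $\sim$. If a class $E$ meets $J$, then $f(E\cap J)$ lies in a single class, denoted by $F(E)$. Call $E$ {\em critical} if it contains a free critical point.

Assume also (H2). Then no finite union of threads contains a Jordan curve, because the local maxima of $G$ on such a curve would be saddles.

\begin{lemma}
\label{classes}
Every class is a point or a tree made of a bounded number of threads. Critical classes are not periodic. A class whose forward orbit contains no critical class has at most one point in $J$.
\end{lemma}

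\begin{proof}
Two paths that meet have iterates that coincide. So any two equivalent points of $J$ have the same image under some iterate, and a periodic class contains a periodic point of $J$. By Lemma \ref{germs}, the germs at this point are periodic. They lie on periodic paths, which have no saddles by (H1). Hence a periodic class contains no saddle, and an orbit of classes has at most $2d-2$ critical terms.

If $E$ is not critical, then $f$ is injective on $E$. Otherwise an arc in $E$ would be mapped to a closed path without backtracking, contrary to (H2). This gives the last claim. It also shows that the map from threads of $E$ to threads of $F(E)$, always at most $d$-to-one, is injective unless $E$ is critical. Any finite set of threads of $E$ is eventually mapped to saddle-free threads with a common landing point. The bound now follows from Lemma \ref{germs}.
\end{proof}

\subsection{The model and the approximate semi-conjugacies}
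Hausdorff limits of threads are threads or points. By Lemma \ref{classes}, the decomposition into classes is thus upper semi-continuous. By Moore's theorem \cite{Mo}, the quotient $S$ is a sphere. We give it a round metric. Let $\pi:\Cb\to S$ be the projection. The complement of $J_F=\pi(J)$ consists of the disks $\Delta_a=\pi(D_a)$, whose diameters tend to zero. They inherit conformal structures, radial segments, and the {\em height} $G-G_0$.

For $t>0$ and $j\ge0$, define $\pi_{t,j}:\Cb\to S$ as follows. If $w\notin\bigcup D_a$, then $\pi_{t,j}(h_t(w))=\pi(w)$. If $w\in D_a$, then $\pi_{t,j}(h_t(w))$ is the point of height
$$
\max\{0,\ t\,(G(w)-\kappa^jG_0)\}
$$
on the closed radial segment through $\pi(w)$. These maps are continuous, and their fibers are points or trees. Put $\pi_t=\pi_{t,0}$. The map $\pi_t$ is conformal over every $\Delta_a$, and $\pi_t\circ h_t=\pi$ on $J$.

The fibers of $\pi$ are exactly the components of the $f$-preimages of the fibers of $\pi_{1,1}$. Therefore, the formula $F\circ\pi=\pi_{1,1}\circ f$ defines a continuous, open, finite-to-one map $F:S\to S$, that is, a branched covering. It has degree $d$, is holomorphic on the disks $\Delta_a$, and multiplies heights by $\kappa$. Its critical points in $J_F$ are the critical classes. Comparing heights, we obtain, for every $j$,
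\begin{equation}
\label{approx}
F^j\circ\pi_t=\pi_{t,j}\circ f_t^j,\qquad
\sup_{z}\,\dist(\pi_{t,j}(z),\pi_t(z))\to0\quad\text{as } t\to0.
\end{equation}

A {\em pullback of generation $j$} of a connected set $B\subset S$ is a component of $F^{-j}(B)$. If $B$ is a domain and $B'$ is such a pullback, then $f_t^j:\pi_t^{-1}(B')\to\pi_{t,j}^{-1}(B)$ is proper, of the same degree as $F^j:B'\to B$. Preimages of disks and annuli under $\pi_{t,j}$ are disks and annuli.

\section{Expansion and puzzle pieces}
\label{s_puzzle}

{\footnotesize We now construct a puzzle for the model. In Sections \ref{s_puzzle}--\ref{s_limit}, conditions (H1)--(H3) are assumed, and critical points of $F$ are understood to lie in $J_F$.}

\subsection{Expansion}
The following property is known as continuum-wise expansivity, cf.\ \cite{Ka}.

\begin{prop}
\label{expansive}
There is $\eps>0$ such that every non-degenerate continuum meeting $J_F$ has an iterate of diameter greater than $\eps$.
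\end{prop}

\begin{proof}
Let $C$ be a counterexample for a small $\eps$. Orbits outside $J_F$ converge to cycles of centers, so $C\subset J_F$.

Suppose that only finitely many iterates of $C$ contain critical points. Replacing $C$ by an iterate, we may assume that none does. By Lemma \ref{classes}, the set $\pi^{-1}(C)\cap J$ is then homeomorphic to $C$. By hyperbolicity, it has an iterate of definite diameter. Since $\pi|_J$ is finite-to-one, a continuum of definite diameter in $J$ projects to one of definite diameter in $S$. For small $\eps$, this is a contradiction.

Hence some critical point $c$ lies in both $F^n(C)$ and $F^{n+p}(C)$, where $p\ge1$. The second set contains $c$ and $F^p(c)$, so $\dist(F^{i+p}(c),F^i(c))\le\eps$ for all $i\ge0$. If this happens for arbitrarily small $\eps$, then (H3) fails.
\end{proof}

We take $\eps$ smaller than the distance between any two branch values of $F$, and than the distance from $J_F$ to the centers at which $F$ branches. For a connected set $C$ meeting $J_F$, let $N(C)$ be the first time $n\ge0$ at which $\diam F^n(C)>\eps$.

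\begin{lemma}
\label{size}
{\rm (a)} We have $N(C)\to\infty$ if and only if $\diam C\to0$, uniformly in $C$.

{\rm (b)} There is $r>0$ such that $\diam F^n(C)\le2r$ implies $N(C)=n+N(F^n(C))>n$.

{\rm (c)} There is $k$ such that $N(C)\ge k$ implies $\diam C<\min(r,\eps/3)$. If all sets of a family have $N\ge n$ and meet one fixed member of the family, then their union has $N\ge n-k$.
\end{lemma}

\begin{proof}
Part (a) follows from Proposition \ref{expansive} by taking Hausdorff limits, and it implies (c). For (b), choose $\delta$ so that a connected set whose image has diameter less than $\delta$ has diameter at most $\eps$. Choose $k'\ge1$ so that $N\ge k'$ forces diameter less than $\delta$, and $r$ so that diameter at most $2r$ forces $N\ge k'$. Now use induction on $n$.
\end{proof}

Thus the pullbacks of disks of diameter at most $2r$ that meet $J_F$ are disks, and they shrink uniformly as the generation grows. If the original disk is small, then all its pullbacks are small. As critical points are not periodic, each of them then occurs only rarely in a chain of pullbacks. This gives:

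\begin{lemma}
\label{degree}
For every $\tau>1$ there are $\delta,C>0$ such that $F^j$ has degree at most $C\tau^j$ on every pullback of generation $j$ of a $\delta$-ball centered in $J_F$.
\end{lemma}

Call $x\in J_F$ {\em conical} if, for some $\delta>0$ and infinitely many $j$, the pullbacks of $B(F^j(x),\delta)$ containing $x$ have bounded degree. A point whose orbit does not accumulate at a critical point is conical.

\subsection{Nice neighborhoods}

\begin{prop}
\label{nice}
There are arbitrarily small Jordan domains $V_c\Subset\hat V_c$ around the critical points $c$ such that, with $V=\bigcup V_c$ and $\hat V=\bigcup\hat V_c$, the set $\d V$ misses the critical orbits, and
\begin{equation}
\label{niceness}
F^i(\d V)\cap\hat V=\emptyset\quad\text{for all } i\ge1.
\end{equation}
\end{prop}

\begin{proof}
{\em Step 1.} Let $e(c)$ be the number of other critical points whose orbits contain $c$. For a large $n$, put $n_c=n+3k\,e(c)$. Then $n_{c'}\ge n_c+3k$ whenever $c'\ne c$ lies in the orbit of $c$. Let $U_c\ni c$ be the pullback of $B(F^{n_c}(c),r)$ of generation $n_c$. Give a pullback $P$ of $U_c$ of generation $i\ge0$ the {\em weight} $n_c+i$. Then $N(P)$ is at least this weight. A {\em cluster} is a connected finite union of such pullbacks, and its weight $w$ is the least weight of a member.

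We claim that $N(C)\ge w(C)-k$ for every cluster $C$, and argue by induction on the number of members. Applying an iterate of $F$ and Lemma \ref{size}(b), we may assume that some $U_c$ is a member. The other members form smaller clusters $C_j$, each meeting $U_c$. By induction, $N(C_j)\ge n-k$, so $U_c\cup C_j$ is as small as we wish when $n$ is large.

A member of $C_j$ of generation $i$ contains a point of $F^{-i}(c')$ for some critical point $c'$, and this point is very close to $c$. So either $i$ is very large, or $F^i(c)=c'$ with $i\ge1$. In both cases, the weight of the member is at least $n_c+3k$. Hence
\begin{equation}
\label{cluster}
N(C_j)\ge n_c+2k,
\end{equation}
and $N(C)\ge n_c-k$ by Lemma \ref{size}(c). The claim follows. The same argument gives \eqref{cluster} for every cluster that meets $U_c$ and has only members of positive generation.

{\em Step 2.} Let $O$ be the union of all pullbacks of positive generation of the sets $U_c$. Let $Y_c$ be the union of a very small open disk around $c$ and the components of $O$ that meet this disk. Then $\d Y_c\cap O=\emptyset$. By \eqref{cluster}, we have $N(\overline Y_c)\ge n_c+k$. So $\diam F^{n_c}(\overline Y_c)<r$, and $\overline Y_c\subset U_c$. Fill in the holes of $\overline Y_c$ inside $U_c$. We obtain a non-separating continuum $Z_c\subset U_c$ that has $c$ in its interior and satisfies $\d Z_c\cap O=\emptyset$.

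{\em Step 3.} It follows that any two pullbacks of the sets $Z_c$ are nested or disjoint. The maximal ones among those of positive generation are disjoint non-separating continua with diameters tending to zero, and they miss all $\d Z_c$. Collapse each of them to a point. By Moore's theorem, the quotient is a sphere. In it, choose a small circle around the image of $c$ that avoids the countably many collapsed sets and the critical orbits. Its preimage bounds a Jordan domain $V_c$ with $c\in V_c\Subset\operatorname{int}Z_c$. Take any Jordan domain $\hat V_c$ with $V_c\Subset\hat V_c\subset Z_c$.
\end{proof}

\subsection{The puzzle}
Let $R$ be the first return map to $V$. {\em Puzzle pieces of depth $n$} are the components of $R^{-n}(V)$, and $P_n(x)$ is the one containing $x$. Their diameters tend to zero uniformly with $n$. By Proposition \ref{nice}, pieces of depth 1 are Jordan domains with disjoint closures contained in $V$.

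If $R^n$ maps $P_n(x)$ onto $V_c$, let $\hat P_n(x)\supset P_n(x)$ be the corresponding pullback of $\hat V_c$. By \eqref{niceness}, the disk $\hat P_1(x)$ lies in $V$, and its intermediate images miss $V$. Therefore
\begin{equation}
\label{collar}
\hat P_n(x)\subset P_{n-1}(x),\qquad \deg\big(\hat P_n(x)\to\hat V_c\big)\le d^{\,n}.
\end{equation}
In this degree, only those steps contribute at which the pullback contains a critical point. A point is {\em non-escaping} if all its iterates under $R$ are defined. Put $D_0=d^{\,2d-2}$.

\begin{lemma}
\label{count}
Let $x$ be non-escaping and not pre-periodic. There is $l_0$ with the following property. For every $l>l_0$ and every $y$ in the $R$-orbit of $x$, there is $n\ge l-l_0$ such that $R^n:P_{l+n}(y)\to P_l(R^n(y))$ has degree at most $D_0$.
\end{lemma}

\begin{proof}
Let $p(l)=\infty$ if the orbit of $x$ visits infinitely many pieces of depth $l$. Otherwise, let $p(l)$ be the number of those visited infinitely often. This function is non-decreasing. Choose $l_0$ so that a critical point lying in a piece of depth at least $l_0$ that is visited infinitely often must be an accumulation point of the orbit.

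Suppose that $p(l+1)=p(l)<\infty$ for some $l\ge l_0$. Then a tail of the orbit runs through a cycle of pieces $Q_i'\Subset Q_i=R(Q'_{i-1})$ of depths $l+1$ and $l$. The accumulation points of the orbit follow this cycle forever, hence so do all critical points in $\bigcup Q_i'$. By induction on $n$, the points of $Q_i$ that follow the cycle for $n$ steps form a single puzzle piece. Since pieces shrink, $x$ is pre-periodic, a contradiction.

Thus $p(l)>l-l_0$. So there is $n\ge l-l_0$ such that $R^n(y)$ is the first point of the orbit of $y$ in the piece $P_l(R^n(y))$. The pieces $P_{l+n-i}(R^i(y))$, $0\le i<n$, are then pairwise disjoint, since a nesting between two of them would give an earlier visit. Each critical point lies in at most one of them.
\end{proof}

\section{A priori bounds}
\label{s_bounds}

{\footnotesize The goal of this section is to show that annuli in the model do not degenerate along the stretching ray.}

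\subsection{Normalized moduli}
Cover $J_F$ by finitely many balls $B(x_i,r/3)$ with $x_i\in J_F$. Put
$$
A_i=B(x_i,2r/3)-\overline{B(x_i,r/3)},\qquad
W_t=\max\Big\{1,\ \max_i\frac1{\md\pi_t^{-1}(A_i)}\Big\}.
$$

\begin{thm}
\label{bounds}
The quantity $W_t$ stays bounded as $t\to0$.
\end{thm}

Fix a sequence $t_n\to0$, and abbreviate $\pi_{t_n}$, $W_{t_n}$ to $\pi_n$, $W_n$. Limits in $n$ are taken along a fixed non-principal ultrafilter. For a point or a continuum $K$ in a disk $B\subset S$, define
$$
\mu(K,B)=\sup\ \lim_n\ W_n\md\pi_n^{-1}(b'-\overline b)\in[0,\infty].
$$
The supremum is over Jordan domains with $K\subset b\Subset b'\Subset B$. By \eqref{approx}, the value does not change if $\pi_n$ is replaced by $\pi_{t_n,j}$ with a fixed $j$.

We will use the Covering Lemma \cite{KL}. Let a holomorphic branched covering map nested disks $U\supset\Lambda'\Supset\Lambda$ properly onto nested disks $\tilde U\supset\tilde\Lambda'\Supset\tilde\Lambda$, with degree $D_1$ on $U$ and at most $D$ on $\Lambda'$. Let $0<\eta\le1$ and $M=\md(U-\overline\Lambda)$. If $\md(\tilde\Lambda'-\overline{\tilde\Lambda})>\eta M$ and $0<M<\eps(\eta,D_1)$, then $\md(\tilde U-\overline{\tilde\Lambda})\le2\eta^{-1}D^2M$.

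\begin{lemma}
\label{rules}
Let $B$ be a disk of diameter at most $2r$ meeting $J_F$, and let $B'$ be a pullback of $B$ of generation $j$.

{\rm (a)} If $\mu(x,B)<\infty$, then $\mu(x,b)\to0$ as the disk $b$ shrinks to $x$.

{\rm (b)} If $F^j$ has degree at most $D$ on $B'$ and $K\subset B'$, then $\mu(K,B')\ge\mu(F^j(K),B)/D$.

{\rm (c)} For every $\delta>0$ there is $m>0$ such that each $x\in J_F$ has a closed disk neighborhood $K$ with $\mu(K,B(x,\delta))\ge m$.

{\rm (d)} Suppose that $W_n\to\infty$. Let $x\in B''\subset B'$, where $F^j$ maps the disk $B''$ properly onto a disk with degree at most $D$. Let $0<\mu(x,B')<\infty$ and $0<\eta\le1$. Then
$$
\mu(F^j(x),F^j(B''))>\eta\,\mu(x,B')\quad\Longrightarrow\quad
\mu(F^j(x),B)\le2\eta^{-1}D^2\mu(x,B').
$$
\end{lemma}

\begin{proof}
Part (a) is the Gr\"otzsch inequality. Part (b) is the usual rule for moduli under proper maps of disks, applied to $f_{t_n}^j$ through \eqref{approx}. For (c), choose $j$ so that all pullbacks of generation $j$ of the balls $B(x_i,r)$ have diameter less than $\delta$. Since $W_n\md\pi_n^{-1}(A_i)\ge1$, part (b) gives $m=d^{-j}$.

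For (d), take Jordan domains $b\Subset b''\Subset b'$ around $F^j(x)$, where $b$ is very small, and $b''$, $b'$ nearly exhaust $F^j(B'')$, $B$. Let $\beta\Subset\beta''\Subset\beta'$ be their pullbacks containing $x$. The map $f_{t_n}^j$ sends the $\pi_n$-preimages of the second triple onto the $\pi_{t_n,j}$-preimages of the first. Its total degree is at most $d^j$, and
$$
\md\pi_n^{-1}(\beta'-\overline\beta)\le(\mu(x,B')+o(1))/W_n\to0.
$$
So the Covering Lemma applies. Multiply its conclusion by $W_n$ and pass to the limit.
\end{proof}

\subsection{Points are negligible}

\begin{prop}
\label{polar}
If $W_n\to\infty$, then $\mu(x,B)=\infty$ for every $x\in J_F$ and every disk $B\ni x$.
\end{prop}

\begin{proof}
Suppose that this fails for $x$. By Lemma \ref{rules}(a), we have $\mu(x,b)\to0$ as $b$ shrinks to $x$. By (b) and (c), the point $x$ is not conical. Its orbit therefore accumulates at a critical point, so it is not pre-periodic and it visits $V$ infinitely often. By (b), we may replace $x$ with an iterate that is non-escaping. Put
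$$
M_l=\inf_y\ \mu(y,P_l(y)),
$$
where $y$ runs over the $R$-orbit of $x$. Then $M_l\to0$. On the other hand, each $M_l$ is positive, by (b), (c) and \eqref{collar} applied to $\hat P_{l+1}(y)$.

For a large $l$, choose $y$ with $\mu(y,P_l(y))<2M_l$. Take $n$ from Lemma \ref{count}, and put $s=l-l_0\le n$. We apply (d) to the iterate $R^s$, with $B'=P_l(y)$ and $B''=P_{l+n}(y)$. Both $R^s$ on $B''$ and $R^{n-s}$ on $R^s(B'')$ have degree at most $D_0$. Hence
$$
\mu(R^s(y),R^s(B''))\ge\frac{M_l}{D_0}>\frac{\mu(y,B')}{2D_0}.
$$
It follows that
$$
0<M_{l_0}\le\mu\big(R^s(y),P_{l_0}(R^s(y))\big)\le4D_0^3\,\mu(y,B')\le8D_0^3M_l.
$$
This contradicts $M_l\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{bounds}}
Suppose that $W_n\to\infty$. We may assume that one annulus $A=A_i$ satisfies $\md\pi_n^{-1}(A)=1/W_n$ for all $n$.

{\em Step 1.} Represent $\pi_n^{-1}(A)$ as a flat cylinder of circumference $1$ and height $1/W_n$. The closure of the $\pi_n$-image of a vertical segment is a continuum of diameter at least $r/3$. Thus length on the base of the cylinder gives a probability measure $\nu_n$ on the compact space of such continua. The normalized area of the cylinder projects to a probability measure $\lambda_n$ on $S$. Let $\nu$ and $\lambda$ be the weak limits. Write $\nu[K]$ for the $\nu$-measure of the set of continua that meet $K$. If $K\subset B$ and $\diam B<r/3$, then
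\begin{equation}
\label{energy}
\nu[K]^2\,\mu(K,B)\le\lambda(B).
\end{equation}
Indeed, let $K\subset b\Subset b'\Subset B$. Every vertical segment whose image meets $b$ crosses the annulus $\pi_n^{-1}(b'-\overline b)$. Integrating the extremal metric of this annulus along these segments and using the Cauchy--Schwarz inequality, we get
$$
\nu_n[b]^2\,\md\pi_n^{-1}(b'-\overline b)\le\lambda_n(\overline{b'})/W_n.
$$
Since meeting $b$ is an open condition, \eqref{energy} follows in the limit.

{\em Step 2.} If $K$ is a small closed disk in some $\Delta_a$, then $\mu(K,B)=\infty$, because $\pi_n$ is conformal over $\Delta_a$. So $\nu[K]=0$. By Proposition \ref{polar}, we also have $\nu[x]=0$ for every $x\in J_F$. Hence $\nu$-almost every continuum $C$ lies in $J_F$ and misses the countable set of iterated preimages of critical points. By Lemma \ref{classes}, the set $\pi^{-1}(C)\cap J$ is then a continuum. Its diameter is at least some $r'>0$, by the uniform continuity of $\pi$.

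{\em Step 3.} The Julia set of a hyperbolic map has dimension less than 2. In terms of inverse branches, this means that there is $\rho<1$ such that, for every sufficiently small continuum $q\subset J$, its $d^j$ lifts $Q$ under $f^j$ satisfy
$$
\sum_Q(\diam Q)^2=O(\rho^j).
$$
Apply Lemma \ref{degree} with $\tau=\rho^{-1/4}$, and let $\delta$ and $D_j=C\tau^j$ be the resulting radius and degree bound. The set $J$ is locally connected. By Lemma \ref{rules}(c), we can cover it by finitely many small non-degenerate continua $q$, each with $\mu(\pi(q),B)\ge m>0$ for some $\delta$-ball $B$ centered in $J_F$.

Fix one such $q$ and a large $j$. For each lift $Q$, the set $\pi(Q)$ lies in a pullback $B'$ of $B$ of generation $j$. By \eqref{energy} and Lemma \ref{rules}(b),
$$
\nu[\pi(Q)]^2\le D_j\,\lambda(B')/m.
$$
Each $B'$ serves at most $D_j$ lifts. To see this, take $y\in q$ with $\pi(y)$ outside the critical orbits, and note that $\pi$ is injective on $f^{-j}(y)$. Since the sets $B'$ are disjoint, $\sum_Q\nu[\pi(Q)]^2\le D_j^2/m$.

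The diameter of a continuum in $J$ is at most the sum of the diameters of the lifts $Q$ that it meets, taken over all $q$. Integrating with respect to $\nu$, we obtain
$$
r'\le\sum_Q\nu[\pi(Q)]\diam Q=O(D_j\,\rho^{j/2})=O(\rho^{j/4}).
$$
This is impossible for large $j$. \qed

\section{Convergence and rigidity}
\label{s_limit}

{\footnotesize We show that every limit point of the stretching ray is conjugate to the model, and that there is only one such point.}

\subsection{Limit maps}

\begin{prop}
\label{limit}
Every sequence $t_n\to0$ has a subsequence along which $f_{t_n}$ converges to a rational map $g$ of degree $d$, and $\pi_n$ converges uniformly to a map $\phi:\Cb\to S$ with connected fibers. We have $\phi\circ g=F\circ\phi$, and $\phi$ is a conformal isomorphism over each $\Delta_a$.
\end{prop}

\begin{proof}
By Theorem \ref{bounds} and Lemma \ref{rules}(c), every point of $J_F$ is surrounded by arbitrarily small annuli whose $\pi_n$-preimages have moduli bounded below. The same is clear for points of the disks $\Delta_a$. Capacity is subadditive, so the preimages of any two disjoint compact sets are at extremal distance bounded below.

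Suppose that the maps $\pi_n$ are not equicontinuous. Along a subsequence, there are $z_n,z_n'\to z$ whose images tend to distinct points $x,x'$. Two of the points $0,1,\infty$ differ from $z$, and their images $e,e'$ under $\pi_n$ do not depend on $n$. Choose disjoint continua that are neighborhoods of $x$ and $x'$, one containing $e$ and the other $e'$. Their preimages are continua of definite diameter whose distance tends to zero. This contradicts the first paragraph.

So we may assume that $\pi_n\to\phi$. A uniform limit of monotone surjections between spheres is monotone. By \eqref{approx}, we have $\phi\circ f_{t_n}\to F\circ\phi$ uniformly. Hence, near every point, the maps $f_{t_n}$ omit a fixed open set. By Montel's theorem, a subsequence converges uniformly on $\Cb$.

Finally, the univalent maps $\pi_n^{-1}|_{\Delta_a}$ form a normal family. Any limit is a right inverse of $\phi$, hence univalent and open. As the fibers of $\phi$ are connected, it is the full inverse over $\Delta_a$.
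\end{proof}

\subsection{Box mappings}
A {\em box mapping} here is a holomorphic map $\Uc\to\Vc$ with finitely many critical points, of the following form. The set $\Vc\subset\C$ is a finite union of Jordan disks with disjoint closures. The set $\Uc$ is a union of Jordan disks with disjoint closures, each compactly contained in $\Vc$ and mapped properly onto a component of $\Vc$. Call it {\em admissible} if:
\begin{itemize}
\item[(i)] the annuli between the components of $\Uc$ and $\d\Vc$ have moduli bounded below;
\item[(ii)] the non-escaping points that visit the critical puzzle pieces of some depth only finitely often form a set of measure zero;
\item[(iii)] no iterate has a polynomial-like restriction with connected Julia set.
\end{itemize}
Such a map is dynamically natural and non-renormalizable in the sense of \cite{CDKS}. We need the following special case of \cite[Theorem 6.1]{CDKS}, which goes back to \cite{KvS}.

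\begin{thm}
\label{box}
For admissible box mappings, the following hold.
\begin{enumerate}
\item Every non-escaping point lies in arbitrarily small puzzle pieces.
\item If every puzzle piece contains an open set of escaping points, then the non-escaping set carries no measurable invariant line field.
\item Let $\psi$ be a topological conjugacy between two such maps. If a quasi-conformal homeomorphism of the plane agrees with $\psi$ on $\overline\Vc-\Uc$, then there is a quasi-conformal conjugacy that agrees with $\psi$ on $\Vc-\Uc$.
\end{enumerate}
\end{thm}

\begin{prop}
\label{homeo}
The map $\phi$ is a homeomorphism, and $J(g)=\phi^{-1}(J_F)$. The first return map of $g$ to $\Vc=\phi^{-1}(V)$ is an admissible box mapping. The preimage of the set of conical points has measure zero.
\end{prop}

\begin{proof}
Let $x$ be conical. There are a fixed disk $B$ and infinitely many pullbacks of $B$ around $x$, of bounded degree, such that the corresponding images of $x$ stay in a compact subset of $B$. So $\phi^{-1}(x)$ is surrounded by infinitely many disjoint annuli of definite modulus, and it is a single point $z$. The disk $\phi^{-1}(B)$ contains an open subset of an attracting basin. By the distortion theorem for maps of bounded degree, $z$ is not a Lebesgue density point of $\phi^{-1}(J_F)$. This proves the last claim.

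Points of $J_F$ that visit $V$ finitely often are conical. This includes the points of $J_F$ on the boundaries of puzzle pieces, by \eqref{niceness}. Hence the preimages of puzzle pieces are Jordan domains, and the return map is a box mapping.

Condition (i) follows from \eqref{collar} with $n=1$. The points in (ii) project to conical points, since the degrees of the maps $\hat P_n(x)\to\hat V_c$ are bounded for them. The Julia set in (iii) would lie in one puzzle piece of each depth, hence in the fiber over a periodic point. But periodic points of $J_F$ are conical.

By Theorem \ref{box}(1), the fibers over non-escaping points are singletons. Every other point of $J_F$ is conical or is eventually mapped to a non-escaping point. So $\phi$ is injective. The attracting basins $\phi^{-1}(S-J_F)$ are dense, hence $J(g)=\phi^{-1}(J_F)$.
\end{proof}

\subsection{Rigidity}

\begin{prop}
\label{rigid}
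Let $\phi_1,\phi_2$ be homeomorphisms that conjugate rational maps $g_1,g_2$ to $F$ and are conformal over all $\Delta_a$. Then $\psi=\phi_2^{-1}\circ\phi_1$ is a M\"obius transformation.
\end{prop}

\begin{proof}
We may assume that $\phi_i(\infty)=\pi(\infty)$. The proof of Proposition \ref{homeo} applies to both maps. Let $\Uc_i\to\Vc_i$ be their box mappings, and let $\Lambda$ be the compact set of points whose $g_1$-orbits never enter $\Vc_1$. Note that $\d\Vc_1\subset\Lambda$.

{\em Step 1.} The restrictions of $\psi$ to small balls $B(z,s)$ with $z\in\Lambda$ form, after rescaling, a precompact family of embeddings. If $B(z,2s)$ misses $J(g_1)$, this is Koebe's theorem. Otherwise, iterate $B(z,2s)$ until it first reaches a small fixed size. A much larger ball around the image of $z$ pulls back univalently along the orbit. Indeed, its pullbacks are small, they meet the Julia set, and they contain points outside $\Vc_1$, so they miss the critical points. The same holds for their $\psi$-images. Thus $\psi$ on $B(z,s)$ is a composition of two maps of bounded distortion with $\psi$ on a fixed scale. The same statement holds for $\psi^{-1}$.

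{\em Step 2.} It follows that $\psi:\Vc_1\to\Vc_2$ and its inverse are uniformly continuous in the hyperbolic metrics. So $\psi$ is a quasi-isometry on each component, with quasi-symmetric boundary values in the Riemann coordinates. Hence there is a quasi-conformal map $H_0:\Vc_1\to\Vc_2$ at bounded hyperbolic distance from $\psi$. Adjusting it on a compact set, we make it agree with $\psi$ at the first landing points of the critical values in $\Vc_1$.

Each component of $\Cb-\Lambda$ is mapped univalently onto a component of $\Vc_1$ by the first landing map. Define $H_1$ as $\psi$ on $\Lambda$, and as the lift of $H_0$ on these components. It is a homeomorphism, uniformly quasi-conformal off $\Lambda$. For $z\in\Lambda-\{\infty\}$ and $w\notin\Lambda$, the points $H_1(w)$ and $\psi(w)$ are at bounded hyperbolic distance in a simply connected plane domain that omits $\psi(z)$. Therefore
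$$
|H_1(w)-\psi(z)|\asymp|\psi(w)-\psi(z)|.
$$
By Step 1, the circular dilatation of $H_1$ is bounded on $\Lambda$ as well. So $H_1$ is quasi-conformal.

{\em Step 3.} Since $H_1=\psi$ at the critical values, there is a lift $H$ with $g_2\circ H=H_1\circ g_1$ that equals $\psi$ on $g_1^{-1}(\Lambda)\supset\overline\Vc_1-\Uc_1$. It is quasi-conformal. Theorem \ref{box}(3) gives a quasi-conformal conjugacy that equals $\psi$ on $\Vc_1-\Uc_1$. By uniqueness of lifts and induction, it equals $\psi$ outside the pieces of any given depth. The escaping points are dense, so it equals $\psi$ on $\Vc_1$. Finitely many iterates of $\Vc_1$ cover $J(g_1)$, hence $\psi$ is quasi-conformal.

Its Beltrami coefficient is invariant and vanishes on the Fatou set. By Theorem \ref{box}(2), it vanishes on the non-escaping set and its preimages. The remaining points have measure zero by Proposition \ref{homeo}.
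\end{proof}

\subsection{Proof of Theorem \ref{main}}
All limits $\phi$ agree at $0,1,\infty$. By Propositions \ref{homeo} and \ref{rigid}, they are one and the same homeomorphism. So $\pi_t\to\phi$ and $f_t\to g=\phi^{-1}\circ F\circ\phi$. Since $\pi_t\circ h_t=\pi$ on $J$, the maps $h_t|_J$ converge uniformly to $h=\phi^{-1}\circ\pi|_J$. The set $J(g)$ is locally connected as a continuous image of $J$.

Let $\psi$ be an orientation-preserving conjugacy between $g$ and another rational map. Uniformize each Fatou component by the unit disk, sending its center to $0$. Both maps become power maps in these coordinates, so $\psi$ acts on the circles of prime ends by rotations. Replace $\psi$ in each component with the corresponding conformal map. The diameters of the components tend to zero, so the result is again a conjugacy. It is M\"obius by Proposition \ref{rigid}. \qed

\section{Nearly periodic critical points}

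{\footnotesize It remains to examine condition (H3). We relate it to rotation curves, and show that it cannot be dropped.}

\subsection{The orbit closure}
Assume (H1) and (H2). Let $T$ be the union of the circles of directions at the periodic centers, and let $\sigma:T\to T$ be the induced map. Let $\gamma:T\to J_F$ send a direction to the end of its radial segment. The map $\gamma$ is continuous, its fibers have bounded cardinality, and $\gamma\circ\sigma=F\circ\gamma$.

Let $c\in J_F$ be a nearly periodic critical point, and let $X$ be the closure of its orbit.

\begin{lemma}
\label{X}
The map $F|_X$ is a homeomorphism without periodic points, and $X\subset\gamma(T)$.
\end{lemma}

\begin{proof}
There are $p_i\to\infty$ such that $F^{p_i}\to\mathrm{id}$ uniformly on $X$. So $F|_X$ is a homeomorphism, and also $F^{-p_i}\to\mathrm{id}$. Some iterate of the recurrent point $c$ lies in the closed invariant set $\gamma(T)$, hence $X\subset\gamma(T)$.

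Suppose that $x\in X$ is periodic. Its only preimage in $J$ is a repelling periodic point. So the backward orbits in $X$ of all points near $x$ converge to the cycle of $x$. Since $F^{-p_i}\to\mathrm{id}$, the point $x$ is isolated in $X$. Then it lies in the orbit of $c$, and $c$ is periodic, contrary to Lemma \ref{classes}.
\end{proof}

\begin{prop}
\label{curve}
If the periodic Fatou components of $f$ are Jordan domains, then $X$ contains a rotation curve. This curve lies in $\d\Delta_{a_1}\cap\d\Delta_{a_2}$, where $a_1\ne a_2$ are periodic centers whose Fatou components under $f$ have intersecting closures.
\end{prop}

\begin{proof}
{\em Step 1.} A minimal subset of $\gamma^{-1}(X)$ is infinite, so the expanding map $\sigma$ is not injective on it \cite[Lemma 18.8]{Mi}. As $F|_X$ is injective, two distinct directions at one center have threads in the same class $E\in X$. Their radial segments and an arc in $E$ form a Jordan curve. By Lemma \ref{germs}(b), it passes through a point of $J$, which then has two germs.

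A high iterate sends these to distinct germs of paths from periodic centers $a_1,a_2$. If $a_1=a_2$, these paths would bound a disk in a Jordan Fatou component, contrary to Lemma \ref{germs}(b). So $a_1\ne a_2$, and the set $X'=X\cap\d\Delta_{a_1}\cap\d\Delta_{a_2}$ is not empty. Let $p$ be a common period of $a_1$ and $a_2$, and put $m=\sigma^p$. Choose an $m$-minimal set $Y\subset\gamma^{-1}(X')$ of directions at $a_1$. It has no periodic points, so it is a Cantor set. We call its complementary arcs {\em gaps}.

{\em Step 2.} If $u\ne v$ in $Y$ satisfy $\gamma(u)=\gamma(v)$, then they bound a gap. Indeed, their radial segments form a Jordan curve, and $\Delta_{a_2}$ lies on one side of it. Every direction of $Y$ pointing to the other side must end at $\gamma(u)$. There are finitely many such directions, hence none, as $Y$ is perfect. Call such a gap {\em pinched}. By Lemma \ref{X}, distinct points of $Y$ with the same image under $m$ bound a pinched gap.

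{\em Step 3.} Short gaps are mapped onto gaps. Otherwise, there are distinct gaps $I_n\to u$ and points $v_n\to v$ of $Y$ with $m(v_n)\in m(I_n)$. Then $u\ne v$ and $m(u)=m(v)$, so $u$ and $v$ bound a gap. Thus $Y$ accumulates at $u$ and $v$ from opposite sides, and $m(v_n)\notin m(I_n)$ for large $n$, a contradiction.

{\em Step 4.} Suppose that $u$ is an end of a gap that is not pinched. Then $u$ is alone in its fiber of $\gamma|_Y$. Since $m(Y)=Y$ and $F|_X$ is injective, $m(u)$ is also alone in its fiber, and $u$ is its only preimage in $Y$. So $m(u)$ is again an end of a gap that is not pinched. The orbit of $u$ is infinite, so the lengths of these gaps tend to zero. This contradicts Step 3, since $m$ expands.

Hence all gaps are pinched, and $\gamma(Y)$ is a Jordan curve. The map $F^p$ acts on it as a minimal homeomorphism, so it is conjugate to an irrational rotation.
\end{proof}

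\subsection{Proof of Theorem \ref{criteria}}
(3) One implication is Proposition \ref{curve}. Conversely, a rotation curve contains arcs all of whose iterates are arbitrarily small. By Proposition \ref{expansive}, it cannot exist under (H3).

(2) The Fatou components are Jordan domains with disjoint closures. A Jordan curve made of ray leaves would lie in the closure of one of them, contrary to Lemma \ref{germs}(b). This gives (H2), and Proposition \ref{curve} gives (H3).

(1) Suppose that (H3) fails, and let $\Gamma\subset X$ be the curve from Proposition \ref{curve}. It separates $\Delta_{a_1}$ from $\Delta_{a_2}$. Otherwise, three points of $\Gamma$, joined to $a_1$, to $a_2$ and to a point on the other side of $\Gamma$, would give a planar graph $K_{3,3}$. Hence $\Gamma=\d\Delta_{a_1}\cap\d\Delta_{a_2}$, and $F$ maps $\Gamma$ homeomorphically onto itself. Since $F$ interchanges the two disks and preserves the orientation of $S$, it reverses the orientation of $\Gamma$. So it has a fixed point in $X$, contrary to Lemma \ref{X}.

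(4) Let $\theta$ be an angle of a free critical point in a nearly periodic class. Then $\gamma(\theta)\in X$, so $\theta$ is irrational. As $F^{p_i}\to\mathrm{id}$ uniformly on $X$, the map $F|_X$ has zero topological entropy \cite{GM}. So does its finite extension $\sigma|_{\gamma^{-1}(X)}$, by \cite{Bo}. Thus the orbit closure of $\theta$ under multiplication by some integer greater than 1 has zero entropy. For every $\eta>0$, all such angles lie in countably many subshifts of finite type of dimension less than $\eta$. \qed

\subsection{Proof of Theorem \ref{sharp}}
The maps
$$
z\mapsto z^2\,\frac{q-z}{1+\overline qz}
$$
commute with the antipodal map $A(z)=-1/\overline z$. We recall some results of \cite{BBM}. The values of $q^2$ for which the Julia set is a Jordan curve form a disk. Its radial lines are stretching rays, labeled by the angle $\vartheta$ of the ray that crashes into the free critical point in the basin of $0$. Each $\vartheta$ has a rotation number, which is a continuous monotone function of $\vartheta$ of degree one. Every rational number with odd denominator is the rotation number of exactly one angle. By the Fjord Theorem, $q\to\infty$ along the ray of that angle.

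These angles form a set without isolated points. The angles for which $q$ is unbounded form a $G_\delta$ set containing it. By Baire's theorem, $q$ is unbounded for uncountably many irrational $\vartheta$. Such rays are unbounded in the moduli space, because $-|q|^2$ is the product of the quadratic coefficients at the two critical fixed points.

Let $f$ lie on one of these rays. Condition (H1) holds since $\vartheta$ is irrational. Let $y$ be the landing point of the ray through the free critical value in the basin of $0$. If (H2) fails, then by Lemma \ref{germs}(b) two leaves from different basins have a common end. So $f^i(y)=f^j(A(y))$ for some $i,j\ge0$. Since $A$ has no fixed points, $i\ne j$. By symmetry, $f^{2i}(y)=f^{2j}(y)$. Then $\vartheta$ is rational by Lemma \ref{germs}(a), a contradiction. \qed

\end{document}
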